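\documentclass[12pt]{article}
\usepackage{natbib,setspace,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\bibpunct{(}{)}{;}{a}{,}{,}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\hB}{\widehat{\bB}}
\newcommand{\hF}{\widehat{\bF}}
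\newcommand{\hf}{\widehat{\bff}}
\newcommand{\hm}{\widehat{\bmm}}
\newcommand{\hv}{\widehat{\bv}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\hpsi}{\widehat{\bpsi}}
\newcommand{\hSig}{\widehat{\bSigma}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof of the Convergence Theorem\\ for Sufficient Forecasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sufficient forecasting method of Fan, Xue and Yao, which applies sliced inverse regression to factors extracted from $p$ time series of length $T$. Their main theorem states that the sliced covariance matrix and its leading eigenvectors are estimated at the rate $p^{-1/2}+T^{-1/2}$. We give a short proof that needs no consistency theorem for the estimated factors or loadings, and no rotation matrix. The estimator is a function of the sample covariance matrix and the slice means of the predictors. One variance bound controls both, and one eigenvector inequality finishes the argument. The proof accounts for the randomness of the slices, dispenses with two conditions on the idiosyncratic errors, and yields the faster rate $p^{-1}+T^{-1/2}$.
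\end{abstract}

\onehalfspacing

\section{Introduction}

Factor models are a standard way to forecast one time series from many others. In the approach of \citet{sw02}, the predictors are summarized by a few principal components, on which the target is regressed linearly. \citet{fxy17} replaced this regression by the sliced inverse regression of \citet{li91}. Their method, called \emph{sufficient forecasting}, recovers several predictive indices when the forecasting function is unknown and nonlinear. It rests on their Theorem 3.1, according to which the sliced covariance matrix of the factors and the sufficient directions are estimated with error $O_p(p^{-1/2}+T^{-1/2})$.

The original proof goes through the asymptotic theory of estimated factors. It takes the mean square consistency of the factors up to a rotation from \citet{bn02}, and the convergence of that rotation to the identity from \citet{bn13}. From these it derives bounds for the estimated loadings, their Gram matrix, its inverse, and the pseudo-inverse of the loadings. Later work by \citet{yyx22} and \citet{lxyy22} allows the number of factors to diverge, and also proceeds from rates for the estimated loadings. Parts of the underlying factor theory have since been simplified. \citet{bn20} shortened the arguments based on rotation matrices. \citet{bar22} and \citet{ger24} applied perturbation theory directly to the $p\times p$ sample covariance matrix, following \citet{fglr09} and \citet{dgr11}. Our treatment of the principal components is borrowed from this last line of work.

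In this paper we show that the theorem needs very little of that theory. \citet[Proposition 2.1]{fxy17} observed that slicing the estimated factors is the same as slicing the predictors and then projecting. We combine their observation with the explicit form of the projection. Each coordinate of an estimated slice mean is then the inner product of a sample eigenvector with a slice mean of the predictors, divided by the square root of an eigenvalue. Once the predictors are divided by $\sqrt p$, these three quantities converge by elementary arguments whose constants do not involve the dimension.

The benefit is twofold. First, the proof is short and self-contained. Its only outside inputs are Weyl's inequality, Davydov's covariance inequality, and the uniformity of the probability integral transform. Second, it proves more. The term $p^{-1/2}$ improves to $p^{-1}$, as one would hope from the known rate for loadings \citep{bai03}, and two conditions on the errors are not needed. The proof also covers the difference between sample slices and population slices, which the original argument does not address. For independent data and observed covariates, sample slices were analyzed by \citet{hc92} and \citet{zn95}. With a fixed number of slices, it is enough to bracket a sample quantile between two population quantiles, a familiar device in the study of trimmed means.

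Section 2 recalls the model and the estimator. Section 3 states the theorem and compares its assumptions with the original ones. Section 4 is a brief discussion, and the Appendix contains the proofs.

\section{Sufficient forecasting}

\subsection{Factor models and forecasting}

The predictors $\bx_t\in\mathbb R^p$ and the target $y_{t+1}\in\mathbb R$ follow
\begin{equation}\label{model}
y_{t+1}=g(\bPhi'\bff_t,\epsilon_{t+1}),\qquad \bx_t=\bB\bff_t+\bu_t .
\end{equation}
The factors $\bff_t\in\mathbb R^K$ are unobserved and satisfy $E(\bff_t)=\bzero$ and $\cov(\bff_t)=\bI_K$. The loading matrix $\bB=(\bb_1,\ldots,\bb_p)'$ is deterministic, and the function $g$ is unknown. The $K\times L$ matrix $\bPhi$ has orthonormal columns, whose span is the \emph{central subspace} $S_{y|\bff}$. We observe $(\bx_t,y_t)$ for $t\le T$, and write $\bX=(\bx_1,\ldots,\bx_T)$ and $\bF=(\bff_1,\ldots,\bff_T)'$.

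Let $I_1,\ldots,I_H$ partition the real line into consecutive intervals with $P(y_{t+1}\in I_h)=1/H$. The matrix to be estimated is
\begin{equation}\label{target}
\bSigma_{f|y}=\frac1H\sum_{h=1}^H\bmm_h\bmm_h',\qquad \bmm_h=E(\bff_t\mid y_{t+1}\in I_h).
\end{equation}

\subsection{The estimator}

The columns of the estimated factor matrix $\hF=(\hf_1,\ldots,\hf_T)'$ are $\sqrt T$ times the $K$ leading unit eigenvectors of $\bX'\bX$, and $\hB=T^{-1}\bX\hF$. Put $n=T-1$ and $c=\lceil n/H\rceil$. Sort the times $t\le n$ by increasing $y_{t+1}$, and let $J_h$ consist of the first $\min(hc,n)$ of them, with $J_0=\emptyset$. The estimator is
\begin{equation}\label{est}
\hSig_{f|y}=\frac1H\sum_{h=1}^H\hm_h\hm_h',\qquad \hm_h=\frac1c\sum_{t\in J_h\setminus J_{h-1}}\hf_t .
\end{equation}
We write $\bpsi_j$ and $\hpsi_j$ for unit eigenvectors of $\bSigma_{f|y}$ and $\hSig_{f|y}$ belonging to their $j$th largest eigenvalues. Eigenvectors are defined only up to sign, so any convergence statement needs a convention. Ours is that $\hB'\bB$ has nonnegative diagonal entries and $\hpsi_j'\bpsi_j\ge0$.

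Ties among the responses are broken at random, by independent uniform variables $\xi_t$ on $(0,1)$ that are independent of everything else. With $G$ the distribution function of $y_{t+1}$, set
\[
r_t=G(y_{t+1}-)+\xi_t\{G(y_{t+1})-G(y_{t+1}-)\}.
\]
This variable is uniform on $(0,1)$ \citep[Proposition 2.1]{rus09}, and it is nondecreasing along the sorted sample. If $G$ is continuous, then $r_t=G(y_{t+1})$ and ties may be broken in any way. The event $\{y_{t+1}\in I_1\cup\cdots\cup I_h\}$ is contained in $\{r_t\le h/H\}$ and has the same probability, so the two agree almost surely.

\section{Asymptotic properties}

We use $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. The integers $K,L,H$, the matrix $\bPhi$, the function $g$ and the law of $\{(\bff_t,\epsilon_{t+1})\}$ are fixed, while $p,T\to\infty$ at arbitrary relative rates. No constant depends on $p$ or $T$, and $C$ may change from line to line.

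\subsection{Assumptions}

Let $\alpha(k)$ be the strong mixing coefficient of $\{(\bff_t,\bu_t,\epsilon_{t+1})\}$ at lag $k$. It is the supremum of $|P(E_1\cap E_2)-P(E_1)P(E_2)|$ over all $t$, all events $E_1$ determined by the times up to $t$, and all events $E_2$ determined by the times from $t+k$ on. Below, $M$, $\gamma$ and $\tau$ are positive constants and $0<\rho<1$.

\begin{assum}[Factors and loadings]\label{a1}
\mbox{}\\
(1) $\|\bb_i\|\le M$ for all $i$, and $p^{-1}\bB'\bB=\diag(d_1,\ldots,d_K)$ with $d_k-d_{k+1}\ge\gamma$ for $1\le k\le K$, where $d_{K+1}=0$.\\
(2) $\|T^{-1}\bF'\bF-\bI_K\|=O_p(T^{-1/2})$.\\
(3) $E(\bff_t\mid\bPhi'\bff_t)$ is linear in $\bPhi'\bff_t$.
\end{assum}

\begin{assum}[Data generating process]\label{a2}
\mbox{}\\
(1) The processes $\{\bff_t\}_{t\ge1}$, $\{\bu_t\}_{t\ge1}$ and $\{\epsilon_{t+1}\}_{t\ge1}$ are independent and strictly stationary, with $E\|\bff_t\|^4\le M$ and $\alpha(k)\le M\rho^k$.\\
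(2) For $1\le h<H$, we have $E(\|\bff_t\|\mid y_{t+1})\le M$ almost surely on $\{|r_t-h/H|\le\tau\}$.
\end{assum}

\begin{assum}[Residuals]\label{a3}
$E(\bu_t)=\bzero$, $E|u_{it}|^8\le M$ for all $i$, and $\bSigma_u=\cov(\bu_t)$ satisfies $\|\bSigma_u\|\le M$.
\end{assum}

These are Assumptions 3.1--3.3 of \citet{fxy17}, relaxed in three ways. Their identity $T^{-1}\bF'\bF=\bI_K$ becomes Assumption \ref{a1}(2), which by Lemma \ref{lem:var} also holds whenever $E\|\bff_t\|^8<\infty$. Their bound on the $\ell_1$ norm of $\bSigma_u$ becomes a bound on the smaller spectral norm. Their conditions on $\sum_{i,j,s,t}|E(u_{it}u_{js})|$ and on the fourth moments of $\bu_s'\bu_t$ are dropped.

Two of their conditions are worded without constants, and we have supplied the constants. The ``distinct entries'' of $\bB'\bB$ are taken to remain separated after division by $p$, as in \citet{bn13}, on which the original proof relies. The condition $E(\|\bff_t\|^2\mid y_{t+1})<\infty$ is taken to be a bound, since mere finiteness already follows from $E\|\bff_t\|^4<\infty$. We need this bound only for the first moment, and only near the cut points between slices. Remarks \ref{rem:gap} and \ref{rem:cut} explain the role of each condition. Neither reading loses a case of the original theorem.

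\begin{prop}\label{prop:cover}
Assumptions 3.1--3.3 of \citet{fxy17}, read literally, imply Assumptions \ref{a1}--\ref{a3}.
\end{prop}

The reason is that the exact identity $T^{-1}\bF'\bF=\bI_K$ is extremely restrictive for a stationary mixing process; see \citet{bar22} for a related discussion. We therefore prove the theorem under Assumption \ref{a1}(2), which admits any number of factors and includes, for example, stationary Gaussian autoregressions. The proof makes no use of Proposition \ref{prop:cover}.

\subsection{Rate of convergence}

\begin{thm}\label{thm}
Let $\delta_{p,T}=p^{-1}+T^{-1/2}$. Under model \eqref{model} and Assumptions \ref{a1}--\ref{a3},
\begin{equation}\label{rate1}
\|\hSig_{f|y}-\bSigma_{f|y}\|=O_p(\delta_{p,T}).
\end{equation}
Suppose in addition that the $L$ largest eigenvalues of $\bSigma_{f|y}$ are positive and distinct. Then $\bpsi_1,\ldots,\bpsi_L$ form an orthonormal basis of $S_{y|\bff}$, and
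\begin{equation}\label{rate2}
\|\hpsi_j-\bpsi_j\|=O_p(\delta_{p,T}),\qquad j=1,\ldots,L.
\end{equation}
\end{thm}

Since $\delta_{p,T}\le p^{-1/2}+T^{-1/2}$, this contains Theorem 3.1 of \citet{fxy17}. The following remarks use the notation of the proof but are not needed for it.

\begin{remark}
The term $p^{-1}$ in \eqref{rate1} cannot be removed. Take $K=1$, $\bb_i=1$ and $\bSigma_u=\bI_p$. Then \eqref{decomp} gives $\bS=\bA\bA'+p^{-1}\bI_p+O_p(T^{-1/2})$, and Step 3 of the proof gives $\hSig_{f|y}=(1+p^{-1})^{-1}\bSigma_{f|y}+O_p(T^{-1/2})$.
\end{remark}

\begin{remark}\label{rem:gap}
The separation of $d_1,\ldots,d_K$ serves only to identify the individual factors. Suppose merely that $d_k\ge\gamma$ for all $k\le K$, and let $\bR$ be the $K\times K$ matrix with rows $\hd_k^{-1/2}\hv_k'\bA$. By \eqref{cov} and Weyl's inequality, $\bR\bR'=\bI_K+O_p(\delta_{p,T})$, so $\bR$ is within $O_p(\delta_{p,T})$ of an orthogonal matrix $\bO$. By \eqref{pc} and \eqref{slice}, $\hm_h=\bO\bmm_h+O_p(\delta_{p,T})$. Thus \eqref{rate1} holds with $\bO\bSigma_{f|y}\bO'$ in place of $\bSigma_{f|y}$.
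\end{remark}

\begin{remark}\label{rem:cut}
Assumption \ref{a2}(2) is used only to pass from population slices to sample slices, and finiteness alone would not suffice. Take $K=1$, $H=2$, $\bb_i=1$, $\bu_t=\bzero$, independent standard normal $f_t$, and $y_{t+1}=1/f_t$. With probability bounded away from zero, the number of negative $f_t$ falls short of $c$ by between $\sqrt n$ and $2\sqrt n$. The lower slice is then filled up with the largest $f_t$, which are of order $\sqrt{\log n}$. This moves both slice means toward zero by an amount of order $\sqrt{(\log n)/n}$. For $p\ge T$, even the rate $p^{-1/2}+T^{-1/2}$ fails.
\end{remark}

\section{Discussion}

A single estimated factor $\hf_t$ contains a weighted cross-sectional average of $\bu_t$, which is typically of order $p^{-1/2}$. An argument that starts from the accuracy of the individual $\hf_t$ inherits this term. Sliced inverse regression, however, uses only averages over time, and in those averages the errors are of order $T^{-1/2}$. The number of predictors then matters only through the bias $\bSigma_u/p$ in the rescaled covariance matrix. Averaging before estimating thus explains both the shorter proof and the faster rate. We have kept $K$ and $H$ fixed, as in the original theorem, and have not treated the diverging case of \citet{yyx22} and \citet{lxyy22}.

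\section{Appendix}

We begin with two standard lemmas and include their proofs. The first is the form of the \citet{dk70} theorem given by \citet{yws15}.

\begin{lem}\label{lem:eig}
Let $\bSigma$ and $\hSig$ be symmetric, with $\|\hSig-\bSigma\|=\eta$. Let $\lambda$ and $\widehat\lambda$ be their $j$th largest eigenvalues, with unit eigenvectors $\bv$ and $\hv$ such that $\hv'\bv\ge0$. If $\lambda$ is simple and at distance at least $\kappa>0$ from the other eigenvalues of $\bSigma$, then
\[
|\widehat\lambda-\lambda|\le\eta,\qquad \|\hv-\bv\|\le 2\sqrt2\,\eta/\kappa .
\]
\end{lem}

\begin{proof}
The first bound is Weyl's inequality. Write $\hv=a\bv+\be$ with $\be\perp\bv$ and $0\le a\le 1$. Then
\[
\kappa\|\be\|\le\|(\bSigma-\lambda\bI)\hv\|=\|(\bSigma-\hSig)\hv+(\widehat\lambda-\lambda)\hv\|\le2\eta ,
\]
and $\|\hv-\bv\|^2=2(1-a)\le2(1-a^2)=2\|\be\|^2$.
\end{proof}

\begin{lem}\label{lem:var}
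Let $\bw_t\in\mathbb R^N$ be a function of $(\bff_t,\bu_t,\epsilon_{t+1},\xi_t)$, the same for every $t$, whose coordinates have fourth moments at most $C_0$. Under Assumption \ref{a2}(1), for every $m\ge1$,
\[
E\Bigl\|\frac1m\sum_{t=1}^m\bw_t-E(\bw_1)\Bigr\|^2\le \frac{CN}{m},
\]
where $C$ depends only on $C_0$, $M$ and $\rho$.
\end{lem}

\begin{proof}
For $s\ne t$, integrating out $\xi_s$ and $\xi_t$ preserves $\cov(w_{is},w_{it})$ and does not increase fourth moments. The inequality of \citet{dav68} states that $|\cov(U,V)|\le C\alpha^{1/2}(EU^4\,EV^4)^{1/4}$, where $\alpha$ is the mixing coefficient between $\sigma(U)$ and $\sigma(V)$. Hence $|\cov(w_{is},w_{it})|\le C\rho^{|s-t|/2}$ for all $s$ and $t$. Sum over $i$, $s$ and $t$, and divide by $m^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Rescale by $\sqrt p$, and set
\[
\bz_t=\frac{\bx_t}{\sqrt p},\qquad \bA=\frac{\bB}{\sqrt p},\qquad \bS=\frac1T\sum_{t=1}^T\bz_t\bz_t',\qquad \bar\bz_h=\frac1c\sum_{t\in J_h\setminus J_{h-1}}\bz_t .
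\]
By Assumption \ref{a1}(1), $\|\bA\|\le M$, and the columns of $\bA$ are $d_k^{1/2}\bv_k$ with $\bv_1,\ldots,\bv_K$ orthonormal. So the nonzero eigenvalues of $\bA\bA'$ are the $d_k$, with eigenvectors $\bv_k$. Let $\hd_k$ and $\hv_k$ be the $k$th largest eigenvalue of $\bS$ and its unit eigenvector. When $\hd_K>0$, the singular value decomposition of $\bX$ shows that the $k$th coordinate of $\hf_t$ is $\hd_k^{-1/2}\hv_k'\bz_t$. The $k$th column of $\hB$ is then $(p\hd_k)^{1/2}\hv_k$, so our sign convention reads $\hv_k'\bv_k\ge0$. Averaging over a slice, we obtain
\begin{equation}\label{pc}
(\hm_h)_k=\hd_k^{-1/2}\,\hv_k'\bar\bz_h .
\end{equation}
It remains to approximate $\bS$ and $\bar\bz_h$.

\medskip
\noindent\textbf{Step 1: the covariance matrix.} Let $\bW_t=\bB\bff_t\bu_t'+\bu_t\bff_t'\bB'+\bu_t\bu_t'$, which has mean $\bSigma_u$. Then
\begin{equation}\label{decomp}
\bS-\bA\bA'=\bA\Bigl(\frac{\bF'\bF}{T}-\bI_K\Bigr)\bA'+\frac1p\Bigl(\frac1T\sum_{t=1}^T\bW_t-\bSigma_u\Bigr)+\frac{\bSigma_u}{p}.
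\end{equation}
The first term is $O_p(T^{-1/2})$ by Assumption \ref{a1}(2), and the last has norm at most $M/p$. The entries of $\bW_t$ have bounded fourth moments, because $\bff_t$ and $\bu_t$ are independent and $\|\bb_i\|$, $E\|\bff_t\|^4$ and $E|u_{it}|^8$ are bounded. By Lemma \ref{lem:var} with $N=p^2$, the middle term is $O_p(T^{-1/2})$ even in the norm $\|\cdot\|_F$. Therefore
\begin{equation}\label{cov}
\|\bS-\bA\bA'\|=O_p(\delta_{p,T}).
\end{equation}

\medskip
\noindent\textbf{Step 2: the slice means.} Fix $h\in\{0,\ldots,H\}$ and put $a=h/H$. We claim that
\begin{equation}\label{cum}
\Bigl\|\frac1n\sum_{t\in J_h}\bz_t-\bA\,E[\bff_t\one(r_t\le a)]\Bigr\|=O_p(T^{-1/2}).
\end{equation}
Since $\bu_t$ is centered and independent of $r_t$, Lemma \ref{lem:var} with $\bw_t=\bx_t\one(r_t\le a)$ and $N=p$ proves this with $J^*=\{t\le n:r_t\le a\}$ in place of $J_h$. For $h=0$ and $h=H$ the two sets coincide.

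For $0<h<H$, fix $\ell>0$, take $n$ large, and let $J^\pm=\{t\le n:r_t\le a\pm\ell/\sqrt n\}$. The size $|J^\pm|$ has mean $na\pm\ell\sqrt n$, and variance at most $Cn$ by Lemma \ref{lem:var}, whereas $|J_h|=na+O(1)$. By Chebyshev's inequality, $|J^-|\le|J_h|\le|J^+|$ with probability at least $1-C/\ell^2$. All these sets are initial segments of the sorted sample. On that event, therefore, $J_h$ and $J^*$ both lie between $J^-$ and $J^+$, and
\[
\Bigl\|\sum_{t\in J_h}\bz_t-\sum_{t\in J^*}\bz_t\Bigr\|\le\sum_{t=1}^n\Bigl(M\|\bff_t\|+\frac{\|\bu_t\|}{\sqrt p}\Bigr)\one\Bigl(|r_t-a|\le\frac{\ell}{\sqrt n}\Bigr).
\]
Each indicator has mean $2\ell/\sqrt n$, and $E\|\bu_t\|\le\sqrt{Mp}$. Conditioning on $(y_{t+1},\xi_t)$ and using Assumption \ref{a2}(2), we see that the right side has mean at most $C\ell\sqrt n$. By Markov's inequality, the left side exceeds $\ell^2\sqrt n$ with probability at most $C/\ell^2+C/\ell$, where $C$ does not depend on $\ell$. Hence the left side is $O_p(\sqrt n)$, which proves \eqref{cum}.

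Now subtract the cases $h$ and $h-1$ of \eqref{cum}, and multiply by $n/c=H+O(1/n)$. Since $\bmm_h=H\,E[\bff_t\one((h-1)/H<r_t\le h/H)]$, this gives
\begin{equation}\label{slice}
\|\bar\bz_h-\bA\bmm_h\|=O_p(T^{-1/2}).
\end{equation}

\medskip
\noindent\textbf{Step 3: the rate.} By \eqref{cov} and Lemma \ref{lem:eig} with $\kappa=\gamma$, both $|\hd_k-d_k|$ and $\|\hv_k-\bv_k\|$ are $O_p(\delta_{p,T})$ for $k\le K$. As $d_k\ge\gamma$, we have $\hd_K>0$ with probability tending to one. Substituting these bounds and \eqref{slice} into \eqref{pc},
\[
(\hm_h)_k=d_k^{-1/2}\,\bv_k'\bA\bmm_h+O_p(\delta_{p,T})=(\bmm_h)_k+O_p(\delta_{p,T}).
\]
Since $K$ and $H$ are fixed, \eqref{rate1} follows from \eqref{target} and \eqref{est}.

\medskip
\noindent\textbf{Step 4: the directions.} We use the argument of \citet{li91}. By Assumption \ref{a1}(3) and $E(\bff_t)=\bzero$, we have $E(\bff_t\mid\bPhi'\bff_t)=\bC\bPhi'\bff_t$ for some matrix $\bC$. Multiplying on the right by $\bff_t'\bPhi$ and taking expectations gives $\bC=\bPhi$. By independence, $E(\bff_t\mid\bPhi'\bff_t,\epsilon_{t+1})=\bPhi\bPhi'\bff_t$ as well. As $y_{t+1}$ is a function of the conditioning variables, $\bmm_h=\bPhi\bPhi'\bmm_h$. The range of $\bSigma_{f|y}$ thus lies in the $L$-dimensional space $S_{y|\bff}$.

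If the $L$ largest eigenvalues are positive and distinct, then $\bpsi_1,\ldots,\bpsi_L$ lie in this range and form an orthonormal basis of $S_{y|\bff}$. Any remaining eigenvalues are zero, so each of the first $L$ is simple. Lemma \ref{lem:eig} and \eqref{rate1} now give \eqref{rate2}. \qed

\subsection{Proof of Proposition \ref{prop:cover}}

Only the separation in Assumption \ref{a1}(1) and the bound in Assumption \ref{a2}(2) need checking. If $T^{-1}\bF'\bF=\bI_K$ almost surely, then stationarity gives $\sum_{t=s}^{s+T-1}\bff_t\bff_t'=T\bI_K$ almost surely for every $s$. Subtracting consecutive identities shows that $\bff_t\bff_t'$ has period $T$. Any event $E_1$ determined by $\bff_1\bff_1'$ therefore satisfies $P(E_1)-P(E_1)^2\le\alpha(jT)$ for all $j\ge1$, and so has probability zero or one. Hence $\bff_1\bff_1'$ equals its mean $\bI_K$ almost surely, which forces $K=1$ and $\|\bff_t\|=1$. Assumption \ref{a2}(2) is then immediate. The separation condition reduces to $d_1\ge\gamma$, which is the lower bound on the eigenvalues of $p^{-1}\bB'\bB$ in the original assumptions. \qed

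\small
\singlespacing
\end{document}
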